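\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\def\e{\epsilon}
\def\pf{\noindent{\bf Proof: }}
\def\eproof{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Hausdorff dimension and the rate of degeneration of the Weil-Petersson extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bridgeman proved that the pressure form $G$ on quasifuchsian space vanishes only on pure bending vectors at fuchsian points. We determine the size of $G$, up to a bounded factor, at all quasifuchsian manifolds with a given lower bound on injectivity radius. If $h$ is the Hausdorff dimension of the limit set, then relative to the Weil-Petersson metric of the conformal boundary, half of the eigenvalues of $G$ have order $(2-h)^{3/2}$ and half have order $(h-1)(2-h)^{3/2}$. Both the upper and the lower estimate fail without the bound on injectivity radius. We also prove an integral formula for $G$, and a lower bound whose constant depends on neither the injectivity radius nor the genus.
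\end{abstract}

\section{Statement of results}

Let $S$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $T(S)$ and quasifuchsian space $QF(S)$. In the Bers coordinates $QF(S)\simeq T(S)\times T(S)$ we write $X=(X_+,X_-)$ for a point and $v=(v_+,v_-)$ for a tangent vector. The fuchsian locus $F(S)$ is the diagonal. The Hausdorff dimension $h(X)$ of the limit set is a real-analytic function with values in $[1,2)$, equal to $1$ exactly on $F(S)$.

Let $L_\gamma$ be the length function of $\gamma\in\pi_1(S)$, and $L_{\mu_X}$ that of the unit Patterson-Sullivan current of $X$. Bridgeman and Taylor \cite{BT} introduced the non-negative symmetric form
$$G_X=(hL_{\mu_X})''(X)$$
and showed that on $F(S)$ it is a multiple of the Weil-Petersson metric. We write $|\cdot|$ for the norm of this multiple, and $|v|^2=|v_+|^2+|v_-|^2$. The null vectors of $G$ are known.

\begin{theorem}[Bridgeman, \cite{Br}]\label{bridgeman}
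A non-zero $v\in T_X(QF(S))$ has $\|v\|_G=0$ exactly when $X$ is fuchsian and $v$ is a pure bending vector, that is, $v_-=-v_+$.
\end{theorem}

Our aim is to replace this alternative by an estimate for $\|v\|_G$. Let $\tau$ be parallel transport along the unique Weil-Petersson geodesic from $X_-$ to $X_+$ (see \cite{W87}). The {\em shearing} and {\em bending} parts of $v$ are
$$v^{s}=\tfrac12(v_++\tau v_-),\qquad v^{b}=\tfrac12(v_+-\tau v_-).$$
Let $QF_\e(S)$ be the set of $X$ with $L_\gamma(X)\ge\e$ for all $\gamma\neq1$. These sets exhaust $QF(S)$. For small $\e$ they contain manifolds with arbitrarily large convex core, so they are not compact modulo the mapping class group.

\medskip
\noindent{\bf Main Theorem} {\em For each $\e>0$ there is $K=K(S,\e)$ such that, for all $X\in QF_\e(S)$ and $v\in T_X(QF(S))$, with $h=h(X)$,
$$K^{-1}\|v\|_G^2\ \le\ (2-h)^{3/2}\Big(|v^s|^2+(h-1)\,|v^b|^2\Big)\ \le\ K\|v\|_G^2 .$$}

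Theorem \ref{bridgeman} is recovered by asking when the middle term is zero. The estimate gives the exact order at which $G$ degenerates along $F(S)$. It also shows that there is just one other degeneration on $QF_\e(S)$, at $h=2$. There we will see that $\|v\|_G^2$ is comparable to $|v|^2/D^3$, where $D$ is the width of the convex core.

One would like $K$ to be independent of $\e$. This is false for each of the two inequalities, and no other choice of positive continuous weights on $1<h<2$ gives a uniform comparison.

\begin{theorem}\label{thin}
For every $S$, the ratio $\|v\|_G/|v|$ is unbounded on $QF(S)$. There are also vectors $v_n\in T_{X_n}(QF(S))$ with $|v_n|=1$ and $\|v_n\|_G\to0$ such that $h(X_n)$ converges to a point of $(1,2)$.
\end{theorem}

A uniform lower bound does hold if $v$ is measured on the limit set. Suppose $X$ is not fuchsian, and let $M=\Hyp^3/\Gamma$ be its manifold. Let $\varphi>0$ be the lowest eigenfunction of the Laplacian, with $\int_M\varphi^2=1$, and let $\nu_x$ be the Patterson-Sullivan probability measure seen from $x$. Let $V$ be a quasiconformal vector field on $\Sph^2$ representing $v$. In the ball model centered at $x$, put
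$$\beta(x)=\min_{c_0^2+|c|^2=1}\|c_0+c\cdot\xi\|_{L^2(\nu_x)},\qquad
\Theta_v(x)=\min_{A}\|V-A\|_{L^2(\nu_x)},$$
where $A$ runs over the conformal vector fields. Thus $\beta$ measures how far the limit set is from a circle, and $\Theta_v$ how far its motion is from a M\"obius motion. Both descend to $M$, and both are positive when $v\ne0$.

\begin{theorem}\label{universal}
For $a,\alpha\in(0,1]$ there is $c=c(a,\alpha)>0$ such that, for every $S$, every $X\in QF(S)$ with $h(X)\ge1+a$, and every $v\in T_X(QF(S))$,
$$\|v\|_G^2\ \ge\ c\left(h'(v)^2+\int_M\beta^{2+\alpha}\,\Theta_v^2\,\varphi^2\right).$$
\end{theorem}

In particular $h$ is uniformly continuous for the path metric of $G$, with a modulus of continuity independent of the genus. The constants in both estimates come partly from compactness arguments and are not explicit.

Our main tool is Theorem \ref{formula}, which writes $\|v\|_G^2$ as the integral over $M$ of two non-negative terms. We deduce Theorem \ref{universal} in Section \ref{lower}. Sections \ref{one} and \ref{two} treat the two degenerations in the Main Theorem, and Section \ref{short} proves Theorem \ref{thin}.

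\subsection{Background}

McMullen \cite{M08} identified the Weil-Petersson metric with a pressure metric, and Bridgeman \cite{Br} extended the identification to $G$. Theorem \ref{bridgeman} has since been carried over to Anosov representations by Bridgeman, Canary, Labourie and Sambarino \cite{BCLS}, and to quasifuchsian groups with cusps by Bray, Canary and Kao \cite{BCK}. Sambarino \cite{Sam} found the null vectors of the pressure forms on Hitchin components of classical type. See \cite{HLP} for a survey. These results decide where a pressure form vanishes. We know of no earlier estimate for its order of vanishing along $F(S)$, or for its order of decay as the convex core grows.

Several ideas below are borrowed. The diffusion attached to $\varphi$ is due to Sullivan \cite{S87}. Enriquez, Franchi and Le Jan \cite{EFL1,EFL2} found its exit law and compared it with the geodesic flow to prove a central limit theorem; see also Ledrappier \cite{Led}. Theorem \ref{formula} follows their approach, with a martingale built from the deformation. Lemma \ref{spline} is a standard fact of interpolation theory \cite{Mic}, which takes the place of the trace expansions in \cite{Br}. The lower bound for the eigenvalue in Lemma \ref{ground} also follows from Burger and Canary \cite{BC}. The upper bound for $G$ uses McMullen's inflexibility theorem \cite{M96}, which was later extended by Brock and Bromberg \cite{BB}.

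\section{Kleinian groups and thermodynamics}

\subsection{The pressure form}\label{pressure}

Fix $X_0\in QF(S)$ and consider its geodesic flow $g_t$ on the non-wandering set. For $X$ near $X_0$ there are positive H\"older functions $r_X$, depending analytically on $X$ in a H\"older norm, whose integral over the closed orbit of $\gamma$ is $h(X)L_\gamma(X)$ \cite[Section 6]{BCLS}. We may take $r_{X_0}$ constant. The function $-r_X$ has pressure zero. If $m_X$ is its equilibrium state, then $h(Y)L_{\mu_X}(Y)=h(X)\int r_Y\,dm_X/\int r_X\,dm_X$. Differentiating the pressure twice gives, as in \cite{Br},
\begin{equation}\label{var}
\int r'(v)\,dm_X=0,\qquad \|v\|_G^2=h(X)\,\frac{\Var(r'(v),m_X)}{\int r_X\,dm_X}.
\end{equation}
At $X=X_0$, the measure $m_X$ is the Bowen-Margulis probability measure $m$, and $\|v\|_G^2=\Var(r'(v),m)$.

The variance is a bounded quadratic form on H\"older functions, depending continuously on $X$. A function $f$ of mean zero has variance zero only if all its periods vanish. Under $m$, the processes $s\mapsto T^{-1/2}\int_0^{sT}f\circ g_t\,dt$ converge in law to Brownian motion of variance $\Var(f,m)$ \cite{DP}.

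\subsection{Patterson-Sullivan measures}

We use the ball model, with Poisson kernel $P(x,\xi)=(1-|x|^2)/|x-\xi|^2$. The chordal distance on $\Sph^2$ seen from $x$ is
$$|\xi-\eta|_x=\sqrt{P(x,\xi)P(x,\eta)}\,|\xi-\eta|=2/\cosh d(x,(\xi\eta)),$$
where $(\xi\eta)$ is the geodesic from $\xi$ to $\eta$.

Until the end of Section \ref{lower}, $X$ is not fuchsian. Let $\Gamma$ be its group, $\Lambda$ the limit set and $C\subset M$ the convex core. Put $\delta=h(X)$ and $\lambda=\delta(2-\delta)$. The Patterson-Sullivan measures $d\sigma_x=P(x,\cdot)^\delta d\sigma_0$ are equivariant and have support $\Lambda$, and a disk of radius $s$ has $\sigma_0$-measure $O(s^\delta)$ \cite{S79}. Their mass $\varphi(x)$ satisfies $\Delta\varphi=-\lambda\varphi$ and $|\nabla\log\varphi|\le\delta$. As $\delta>1$, we have $\varphi\in L^2(M)$, and $\lambda$ is a simple isolated eigenvalue at the bottom of the spectrum of $-\Delta$ \cite{LP,S87}. We normalize $\int_M\varphi^2=1$ and set $\nu_x=\sigma_x/\varphi(x)$.

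Suppose $x$ is at distance $r>0$ from the convex hull, with nearest point $x'$. For $\eta\in\Lambda$ we have $P(x,\eta)/P(x',\eta)=(\cosh r-\sinh r\cos\theta)^{-1}$, where the angle $\theta$ at $x'$ is at least $\pi/2$. Consequently
\begin{equation}\label{funnel}
\nu_x\le4\nu_{x'},\qquad -\partial_r\log\varphi\ge\delta\tanh r .
\end{equation}

\subsection{The diffusion}

Let $\omega_t$ be the diffusion with generator $\Delta_\varphi=\Delta+2\nabla\log\varphi\cdot\nabla$. On $M$ it is reversible and ergodic for the probability measure $\varphi^2dx$, and it has a spectral gap. By the {\em stationary path} we mean the two-sided stationary diffusion on $M$, lifted to $\Hyp^3$. We only use quantities that do not depend on the lift.

\begin{lemma}\label{diffusion}
\begin{enumerate}
\item Started at $x$, the diffusion converges to a point $\eta$ with law $\nu_x$. Given $\eta$, we have $\log\big(P(\omega_t,\eta)/P(x,\eta)\big)=(2\delta-2)t+\sqrt2B_t$, where $B_t$ is a standard Brownian motion.
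\item Let $\xi,\eta$ be the backward and forward limits of the stationary path. Let $u_t$ be the unit tangent vector to $(\xi\eta)$ at the point nearest $\omega_t$, and write $u_t=g_{T_t}u_0$. Then $u_0$ has law $m$, and $T_t/t\to2\delta-2$ in probability. Moreover $\log(2/|\xi-\eta|_{\omega_0})$ is exponentially distributed with mean $1/(2\delta-2)$.
\end{enumerate}
\end{lemma}

\pf The diffusion is the Doob transform of Brownian motion by $\varphi=\int P(\cdot,\eta)^\delta d\sigma_0$. It is therefore the $\nu_x$-mixture of the transforms by $P(\cdot,\eta)^\delta$, whose generators are $\Delta+2\delta\nabla\log P\cdot\nabla$. Since $|\nabla\log P|=1$ and $\Delta\log P=-2$, the formula in (1) follows. It shows that $P(\omega_t,\eta)\to\infty$, so $\omega_t\to\eta$.

By reversibility, the law of $(\omega_0,\xi,\eta)$ modulo $\Gamma$ is
$$dx\,d\sigma_x(\xi)\,d\sigma_x(\eta)=(2/\cosh d)^{2\delta}\,dx\;\frac{d\sigma_0(\xi)\,d\sigma_0(\eta)}{|\xi-\eta|^{2\delta}},\qquad d=d(x,(\xi\eta)).$$
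In cylindrical coordinates about $(\xi\eta)$ the volume density is $\sinh d\cosh d$. This gives the laws of $u_0$ and of $\log\cosh d$. Finally, $T_t$ differs from $\log(P(\omega_t,\eta)/P(\omega_0,\eta))$ by the increment of a stationary process, which is bounded in probability. \eproof

\subsection{Deformations}

Represent $v_\pm$ by harmonic Beltrami differentials and lift them to $\Sph^2-\Lambda$. The result is $\bar\partial V$ for a continuous vector field $V$, unique up to a conformal field. We have $V=\frac{d}{dt}f_t|_{t=0}$ for quasiconformal maps $f_t$ such that the groups $f_t\Gamma f_t^{-1}$ form a path tangent to $v$. For $\gamma\in\Gamma$ the field $\gamma^*V-V$ is conformal. Viewing $V$ as a map to $\Real^3$,
\begin{equation}\label{holder}
|V(\xi)-V(\eta)|\le K_0\big(\|V\|_\infty+\|\bar\partial V\|_\infty\big)|\xi-\eta|^{9/10}
\end{equation}
with $K_0$ absolute. Fields that vanish at three given points and have $\|\bar\partial V\|_\infty\le1$ form a compact family. See \cite[Appendix A]{M96} for these two facts.

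\section{An integral formula for $G$}

For $\kappa\in\Real$ define symmetric kernels
$$w^V(\xi,\eta)=\frac{(V(\xi)-V(\eta))\cdot(\xi-\eta)}{|\xi-\eta|^2},\qquad w=\delta\,w^V+\kappa\log|\xi-\eta| .$$
Note that $w^V=\frac{d}{dt}\log|f_t\xi-f_t\eta|$ at $t=0$. By (\ref{holder}), $w=O(|\xi-\eta|^{-1/10})$, so $w$ is square integrable in each variable.

Call a kernel {\em trivial} if it has the form $k(\xi)+k(\eta)$. Changing the center of the ball model, or adding a conformal field to $V$, changes $w$ by a trivial kernel. With $\gamma_t=f_t\gamma f_t^{-1}$, the identity $|\gamma\xi-\gamma\eta|^2=|\gamma'(\xi)||\gamma'(\eta)||\xi-\eta|^2$ gives
\begin{equation}\label{cocycle}
w(\gamma\xi,\gamma\eta)=w(\xi,\eta)+\tfrac12c(\gamma,\xi)+\tfrac12c(\gamma,\eta),
\end{equation}
where
$$c(\gamma,\xi)=\delta\,\frac{d}{dt}\Big|_{t=0}\log|\gamma_t'(f_t\xi)|+\kappa\log|\gamma'(\xi)|.$$
This is an additive cocycle, H\"older in $\xi$. At the repelling fixed point of $\gamma$ it equals $\delta L_\gamma'(v)+\kappa L_\gamma(X)$.

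Put $U(x,\xi)=\int w(\xi,\eta)\,d\nu_x(\eta)$ and $W(x)=\int U(x,\xi)\,d\nu_x(\xi)$. Then
$$w_x(\xi,\eta)=w(\xi,\eta)-U(x,\xi)-U(x,\eta)+W(x)$$
is the component of $w$ orthogonal to the trivial kernels in $L^2(\nu_x\times\nu_x)$. Let $N(x)$ be its norm. By (\ref{cocycle}), $N$ descends to $M$. It is locally bounded, and (\ref{funnel}) gives $N(x)\le4N(x')$ outside the core. So $N$ is bounded.

The logarithmic gradient of $x\mapsto\nu_x$ is $s_x(\eta)=\delta\nabla\log P(x,\eta)-\nabla\log\varphi(x)$. It has $\nu_x$-mean zero, and $\int|s_x|^2d\nu_x\le\delta^2$. Define
$$R(x,\xi)=\int w_x(\xi,\eta)s_x(\eta)\,d\nu_x(\eta)=\nabla U(x,\xi)-\tfrac12\nabla W(x),$$
$$Q(x)=\int|R(x,\xi)|^2d\nu_x(\xi),\qquad q(x)=\iint w_x(\xi,\eta)\,s_x(\xi)\cdot s_x(\eta)\,d\nu_x\,d\nu_x .$$
The functions $Q$ and $q$ descend to $M$, and
\begin{equation}\label{QN}
\int R(x,\xi)\,d\nu_x(\xi)=0,\qquad Q\le4N^2,\qquad |q|\le4N .
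\end{equation}
Let $\bar q=\int_Mq\varphi^2$. By the spectral gap, the equation $\Delta_\varphi\psi=q-\bar q$ has a smooth solution with $\psi$ and $\nabla\psi$ in $L^2(M,\varphi^2dx)$.

\begin{theorem}\label{formula}
For every $\kappa$ we have $\bar q=(\delta-1)(h'(v)-\kappa)$. If $\kappa=h'(v)$, then
$$\|v\|_G^2=\frac{4}{\delta-1}\int_M\big(Q+|\nabla\psi|^2\big)\varphi^2 .$$
\end{theorem}

\pf Choose a smooth compactly supported $\chi$ on $\Hyp^3$ with $\sum_\gamma\chi(\gamma x)=1$ near the convex hull. There the function $b(x,\xi)=-\sum_\gamma\chi(\gamma x)c(\gamma,\xi)$ satisfies
\begin{equation}\label{equiv}
b(\gamma x,\gamma\xi)=b(x,\xi)+c(\gamma,\xi).
\end{equation}
For a unit vector $u$ with backward endpoint $\xi$, let $f(u)$ be the derivative of $b(\cdot,\xi)$ along $u$. This defines a H\"older function on the non-wandering set, with periods $\delta L_\gamma'(v)+\kappa L_\gamma(X)$. By Liv\v sic's theorem it is cohomologous to $r'(v)+\kappa-h'(v)$. Hence $f$ has mean $\kappa-h'(v)$, and when this vanishes its variance is $\|v\|_G^2$.

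By (\ref{cocycle}), the function $H=2U-W+2\psi$ also satisfies (\ref{equiv}). Each function $P(\cdot,\eta)^\delta/\varphi$ is $\Delta_\varphi$-harmonic, so $\Delta_\varphi U=0$ and, by the product rule, $\Delta_\varphi W=2q$. Therefore
$$\Delta_\varphi H=-2\bar q,\qquad \nabla H=2(R+\nabla\psi).$$
The backward limit $\xi$ of the stationary path is determined by the past. So
$${\cal M}_t=H(\omega_t,\xi)-H(\omega_0,\xi)+2\bar qt$$
is a continuous martingale with quadratic variation $2\int_0^t|\nabla H(\omega_s,\xi)|^2ds$. By the ergodic theorem and (\ref{QN}), the quadratic variation divided by $t$ tends to
$$\Sigma^2=8\int_M(Q+|\nabla\psi|^2)\varphi^2.$$
Thus ${\cal M}_t/\sqrt t$ converges in law to a centered normal variable of variance $\Sigma^2$.

Let $y_t$ be the base point of $u_t$. The process $Z_t=H(\omega_t,\xi)-b(y_t,\xi)$ does not depend on the lift, so it is stationary. We have
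$$\int_0^{T_t}f(g_su_0)\,ds=b(y_t,\xi)-b(y_0,\xi)={\cal M}_t-2\bar qt+Z_0-Z_t .$$
Divide by $t$. Lemma \ref{diffusion} and the ergodic theorem give $(2\delta-2)(\kappa-h'(v))=-2\bar q$, which is the first claim.

Now let $\kappa=h'(v)$ and divide by $\sqrt t$. The invariance principle of Section \ref{pressure} persists under a random time change that is asymptotically linear in probability; no independence is needed \cite[Section 14]{Bil}. So the left side converges to a normal law of variance $(2\delta-2)\|v\|_G^2$. This variance must equal $\Sigma^2$. \eproof

From now on $\kappa=h'(v)$ unless we say otherwise.

\section{A lower bound independent of the genus}\label{lower}

In this section $\delta\ge1+a$, and the constants implied by $\lesssim$ depend only on $a$ and $\alpha$. When a point $x$ is fixed we center the ball model at $x$, and $\|\cdot\|$ denotes the $L^2$ norm for $\nu_x$. We first show that $G$ controls the pairing of $w_x$ with any Lipschitz function.

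\begin{lemma}\label{test}
There is a function $Q^*$ on $M$, with $\int_MQ^*\varphi^2\lesssim\|v\|_G^2$, such that for every $x$ and every Lipschitz function $k$ on the closed ball,
$$\Big\|\int w_x(\cdot,\eta)k(\eta)\,d\nu_x(\eta)\Big\|^2\lesssim Q^*(x)\,\|k\|^{2-\alpha}\Lip(k)^\alpha .$$
\end{lemma}

\pf Put $\theta=\alpha a^2/4$ and
$$Q^*(x)=\E_x\int_0^\infty e^{-\theta t}\int|R(\omega_t,\xi)|^2\,d\nu_x(\xi)\,dt .$$
If $x$ has law $\varphi^2dx$, we may regard $\xi$ as the backward limit of the stationary path. Stationarity gives $\int Q^*\varphi^2=\theta^{-1}\int Q\varphi^2$, and Theorem \ref{formula} bounds this.

Let $\tilde k(y)=\int k\,d\nu_y$ and $\tilde U(y,\xi)=\int w_x(\xi,\cdot)\,d\nu_y$. Evaluated at $\omega_t$, these are the conditional expectations of $k(\eta)$ and $w_x(\xi,\eta)$. Since $\tilde U(x,\xi)=0$, It\^o's isometry gives
\begin{equation}\label{ito}
\int w_x(\xi,\eta)k(\eta)\,d\nu_x(\eta)=2\,\E_x\int_0^\infty\nabla\tilde U(\omega_t,\xi)\cdot\nabla\tilde k(\omega_t)\,dt .
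\end{equation}
As a function of $\xi$, the vector $\nabla\tilde U(y,\xi)$ is $R(y,\xi)$ minus its $\nu_x$-mean. So by the Cauchy-Schwarz inequality, the squared norm of (\ref{ito}) is at most $4Q^*(x)\,\E_x\int_0^\infty e^{\theta t}|\nabla\tilde k|^2dt$.

To bound the last factor, let
$$J(t)=2\,\E_x\int_t^\infty|\nabla\tilde k(\omega_s)|^2ds=\E_x|k(\eta)-\tilde k(\omega_t)|^2 .$$
Conditional expectation is an orthogonal projection, so $J(t)\le\|k\|^2$ and $J(t)\le\E_x|k(\eta)-k(\omega_t)|^2$. We have $|\omega_t-\eta|^2\le\min(4,1/P)\le4P^{1-\delta}$, where $P=P(\omega_t,\eta)$. Lemma \ref{diffusion} gives $\E_xP^{1-\delta}=e^{-(\delta-1)^2t}$. Hence $J(t)\le4\Lip(k)^2e^{-a^2t}$, and interpolating,
$$J(t)\le4\|k\|^{2-\alpha}\Lip(k)^\alpha e^{-2\theta t}.$$
The lemma follows, since $2\,\E_x\int_0^\infty e^{\theta t}|\nabla\tilde k|^2dt=J(0)+\theta\int_0^\infty e^{\theta t}J(t)\,dt$. \eproof

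The next lemma will separate the two terms of $w$.

\begin{lemma}[see \cite{Mic}]\label{spline}
Let $\mu\ne0$ be a finite signed measure with compact support in $\Real^3$ that annihilates the affine functions. Then
$${\cal E}(\mu)=\iint|\xi-\eta|^2\log|\xi-\eta|\,d\mu\,d\mu>0.$$
\end{lemma}

\pf Substitute $s=|\xi-\eta|^2$ in
$$s\log s=\int_0^\infty\big(e^{-us}-1+s(1-e^{-u})\big)u^{-2}\,du.$$
The measure $\mu\times\mu$ annihilates $1$ and $|\xi-\eta|^2$. It is positive on $e^{-u|\xi-\eta|^2}$, because a Gaussian has positive Fourier transform. \eproof

\begin{lemma}\label{poly}
Let $\nu$ be a probability measure on $\Sph^2$ such that $I(\nu)=\iint\log^2(2/|\xi-\eta|)\,d\nu\,d\nu$ is at most $a^{-2}$. Then there is a polynomial $p$ on $\Real^3$ of degree at most $4$, with coefficient vector of norm one, such that $p\nu$ annihilates the affine functions and ${\cal E}(p\nu)\gtrsim1$.
\end{lemma}

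\pf Suppose $\nu_n$ is a sequence for which the best value of ${\cal E}$ tends to zero. We may assume $\nu_n\to\nu$. By lower semicontinuity $I(\nu)<\infty$, so $\nu$ has infinite support.

Among polynomials of degree at most $4$, choose a subspace of codimension $4$ that is orthogonal to the affine functions in $L^2(\nu_n)$. Pass to a limit subspace. For every $p$ in it, $p\nu$ annihilates the affine functions and ${\cal E}(p\nu)=0$. By Lemma \ref{spline}, $p$ vanishes on the support of $\nu$. But vanishing at five distinct points imposes five independent conditions. \eproof

\noindent{\bf Proof of Theorem \ref{universal}:}
Fix $x$. Let $w^V_x=w^V+k(\xi)+k(\eta)$ be the component of $w^V$ orthogonal to the trivial kernels. Give $\Real^4$ the Lorentz form $\langle\cdot,\cdot\rangle$, and put $\hat\xi=(1,\xi)$, so that $\langle\hat\xi,\hat\eta\rangle=-|\xi-\eta|^2/2$. Since $V(\xi)\cdot\xi=0$,
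\begin{equation}\label{gram}
-|\xi-\eta|^2w^V_x(\xi,\eta)=\langle Y(\xi),\hat\eta\rangle+\langle\hat\xi,Y(\eta)\rangle,\qquad Y=(0,V)+2k\hat\xi .
\end{equation}

We first bound $\kappa=h'(v)$. By Lemma \ref{diffusion},
\begin{equation}\label{energy}
\int_MI(\nu_x)\varphi^2=\frac{1}{2(\delta-1)^2}\le\frac1{2a^2}.
\end{equation}
So Lemma \ref{poly} applies to $\nu_x$ on a set of $\varphi^2dx$-measure at least $1/2$. For such $x$, the measure $p\nu_x\times p\nu_x$ annihilates every kernel that is affine in one variable. In particular it annihilates (\ref{gram}), and also $|\xi-\eta|^2$ times any trivial kernel. Therefore
$$\kappa\,{\cal E}(p\nu_x)=\iint w_x(\xi,\eta)\,(2-2\xi\cdot\eta)\,p(\xi)p(\eta)\,d\nu_x\,d\nu_x .$$
Lemma \ref{test}, applied to $p$ and to its products with the three coordinates, gives $\kappa^2\lesssim Q^*(x)$. Integrating over the set, we get $\kappa^2\lesssim\|v\|_G^2$.

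Now let $x$ be arbitrary. Write $Y=(T+A)\hat\xi+Y^\perp$, where the components of $Y^\perp$ are orthogonal to the affine functions, and the matrices $T$ and $A$ are self-adjoint and skew-adjoint for the Lorentz form. Project (\ref{gram}) orthogonally onto the affine functions of $\eta$. The result is
$$\Pi(\xi,\eta)=\langle Y^\perp(\xi)+2T\hat\xi,\hat\eta\rangle .$$
Using Euclidean norms on $\Real^4$, the definition of $\beta$ and orthogonality give
$$\|\Pi\|_{L^2(\nu_x\times\nu_x)}\ge\beta\|Y^\perp+2T\hat\xi\|\ge\beta\|Y^\perp+T\hat\xi\|=\beta\|Y-A\hat\xi\|\ge\beta\,\Theta_v/\sqrt2 .$$
The last step holds because the map $(y_0,y)\mapsto y-y_0\xi$ has norm $\sqrt2$, takes $Y$ to $V$, and takes $A\hat\xi$ to a conformal field.

Let $\ell_1,\dots,\ell_4$ be an orthonormal basis of the affine functions. The functions $\ell_i$ and $\eta_j\ell_i$ have norm at most $1$ and Lipschitz constant at most $3/\beta$. The coefficients of $\Pi$ in this basis are bounded combinations of the integrals of $w_x^V(\xi,\cdot)$ against them. Also $w_x-\delta w^V_x$ has norm at most $|\kappa|I(\nu_x)^{1/2}$. So Lemma \ref{test} gives
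$$\beta^2\Theta_v^2\lesssim\beta^{-\alpha}Q^*(x)+\kappa^2I(\nu_x).$$
Multiply by $\beta^\alpha\le1$, integrate against $\varphi^2$, and use (\ref{energy}) and the bound for $\kappa$. \eproof

\section{Degeneration at the fuchsian locus}\label{one}

\begin{theorem}\label{nearone}
Each $X_0\in F(S)$ has a neighborhood on which $\|v\|_G^2$ is comparable to $|v^s|^2+(h-1)|v^b|^2$.
\end{theorem}

\pf In an analytic chart of $T(S)$ write $X=(y+s,y-s)$ and $v=(\dot y+\dot s,\dot y-\dot s)$. The involution $s\mapsto-s$ is complex conjugation of representations, and it preserves $h$ and every $L_\gamma$. The Hessian of $h$ is positive definite in the bending directions \cite{BT}, so $h-1$ is comparable to $|s|^2$. Since $\tau=1+O(|s|)$, it suffices to compare $\|v\|_G^2$ with $|\dot y|^2+|s|^2|\dot s|^2$. By continuity we may assume $s\ne0$.

Averaging the functions $r_X$ over the involution does not change their periods, so we may assume $r$ is even in $s$. Then, in the H\"older norm,
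\begin{equation}\label{taylor}
r'(v)=\partial_yr(y,s)\,\dot y+\partial_s^2r(y,0)(s,\dot s)+O(|s|^2|\dot s|).
\end{equation}
With (\ref{var}) this gives the upper bound.

If the lower bound fails, there are $X_n\to X_0$ and $v_n$ with $|\dot y_n|^2+|s_n|^2|\dot s_n|^2=1$ and $\|v_n\|_G\to0$. We may assume that
$$\dot y_n\to e_0,\qquad s_n/|s_n|\to e_1\neq0,\qquad |s_n|\dot s_n\to e_2,$$
where $(e_0,e_2)\ne0$. Let ${\cal D}$ be the operator $\partial_y(e_0)+\partial_s^2(e_1,e_2)$ at $X_0$. By (\ref{taylor}), $r'(v_n)\to{\cal D}r$. So ${\cal D}r$ has mean zero and variance zero, and its periods vanish. As $h(X_0)=1$ and $h'(X_0)=0$, this says
$$({\cal D}+\kappa_0)L_\gamma=0\quad\mbox{for all }\gamma,\qquad\mbox{where }\kappa_0={\cal D}h .$$

Put the limit set of $X_0$ on $\Real\cup\{\infty\}$. Let $f_X$ be the equivariant map to the limit set of $X$, normalized to fix $0,1,\infty$. It is jointly continuous and holomorphic in $X$. Its real part is even in $s$ and its imaginary part is odd.

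We pass from lengths to cross-ratios in the usual way (compare \cite{Ot}). If $\gamma_1,\gamma_2$ have distinct axes, with fixed points $\gamma_i^\pm$ in the limit set of $X$, then
$$L_{\gamma_1^n\gamma_2^n}-nL_{\gamma_1}-nL_{\gamma_2}\ \longrightarrow\ 2\log\frac{|\gamma_1^+-\gamma_2^-|\,|\gamma_2^+-\gamma_1^-|}{|\gamma_1^+-\gamma_1^-|\,|\gamma_2^+-\gamma_2^-|}$$
locally uniformly in $X$. Indeed, $\gamma_i^n$ divided by its top eigenvalue converges to a projection, and the cross-ratio is the trace of the product of the two projections. The functions are pluriharmonic, so their derivatives converge too. Pairs of fixed points are dense. Hence ${\cal D}+\kappa_0$ annihilates the logarithm of the modulus of every cross-ratio of points $f_X(x)$. Equivalently, $({\cal D}+\kappa_0)\log|f_X(x)-f_X(x')|$ has the form $k(x)+k(x')$.

Let $A={\cal D}\operatorname{Re}f_X$ and $B_i=\partial_s(e_i)\operatorname{Im}f_X$ at $X_0$. By the parities above, the last statement reads
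\begin{multline*}
(x-x')\big(A(x)-A(x')\big)+\big(B_1(x)-B_1(x')\big)\big(B_2(x)-B_2(x')\big)\\
+\kappa_0(x-x')^2\log|x-x'|=(x-x')^2\big(k(x)+k(x')\big).
\end{multline*}
Let $\mu$ be a finitely supported signed measure on $\Real$ annihilating $1,x,x^2$. Integrating against $\mu\times\mu$ leaves
$$\kappa_0\,{\cal E}(\mu)=2\mu(B_1)\mu(B_2).$$
Five points support such a $\mu\ne0$ with $\mu(B_1)=0$. So $\kappa_0=0$ by Lemma \ref{spline}.

The product of the linear functionals $\mu(B_1)$ and $\mu(B_2)$ now vanishes identically, so one of them is zero. The corresponding $B_i$ is a polynomial of degree at most two. Then the direction $e_i$ moves the limit set by a conformal field, and so $e_i=0$. Since $e_1\ne0$, we get $e_2=0$. Thus $e_0$ is a non-zero null vector of $G$ tangent to $F(S)$. This is impossible, as $G$ is the Weil-Petersson metric there. \eproof

\section{Degeneration at dimension two}\label{two}

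In this section $X\in QF_\e(S)$. The constants implied by $\lesssim$, $\asymp$ and the word ``bounded'' depend only on $S$ and $\e$. By Bers' inequality \cite{Bers}, the surfaces $X_\pm$ have systole at least $\e/2$. They therefore lie in a compact part of moduli space, and $\|\bar\partial V\|_\infty\lesssim|v|$. We write $\partial_\pm C$ for the side of the convex core facing $X_\pm$.

\subsection{Limits}

We use three theorems of Bishop and Jones \cite{BJ} on finitely generated Kleinian groups. A geometrically infinite group has a limit set of dimension $2$. The dimension is lower semicontinuous under algebraic convergence. A limit set that is neither totally disconnected nor a circle has dimension greater than $1$.

\begin{lemma}\label{limits}
\begin{enumerate}
\item For $h_1<2$, the set $\{X\in QF_\e(S):h(X)\le h_1\}$ is compact modulo the mapping class group.
\item If $h(X)$ is close enough to $2$ and $|v_+|\ge|v_-|$, then $\beta(x)\gtrsim1$ and $\Theta_v(x)\gtrsim|v|$ for all $x$ within distance $1$ of $\partial_+C$. The same holds with the signs exchanged.
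\end{enumerate}
\end{lemma}

\pf Take $X_n\in QF_\e(S)$ and points $x_n$ within distance $1$ of $\partial_+C$, and lift $x_n$ to the origin. The limit set of $\Gamma_n$ has diameter bounded below. A support plane near the origin bounds a disk of definite radius in the component $\Omega_n^+$ of its complement. Let $F_n$ be a Riemann map to $\Omega_n^+$ sending $0$ to the center of this disk. By Montel's theorem and the Schwarz lemma, a subsequence converges to a univalent map $F$.

After a change of markings, the fuchsian groups $F_n^{-1}\Gamma_nF_n$ subconverge to a cocompact group. Hence $\Gamma_n$ converges algebraically to a Kleinian group $\Gamma_\infty$, for which the image $\Omega$ of $F$ is an invariant component. This group has no parabolics, since its translation lengths are at least $\e$. So it is quasifuchsian or totally degenerate \cite{Mas}. In the first case $X_n$ converges in $QF(S)$. In the second its limit set $\Lambda_\infty$ has dimension $2$ and $h(X_n)\to2$. This proves (1).

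If (2) fails, there is such a sequence with $h(X_n)\to2$ and $|v_{n,+}|=1\ge|v_{n,-}|$, along which $\beta(x_n)$ or $\Theta_{v_n}(x_n)$ tends to zero. We are in the second case. The measures $\nu_{x_n}$ subconverge to a conformal density $\nu$ for $\Gamma_\infty$. Its support is closed and invariant, so it contains $\Lambda_\infty$ and lies in no circle. Hence $\beta(x_n)$ has a positive limit.

Normalize the fields $V_n$ to vanish at three points, and pass to a uniform limit $V$. On $\Omega$, the form $\bar\partial V$ is the lift of a harmonic Beltrami differential of norm one. If $\Theta_{v_n}(x_n)\to0$, then $V$ agrees on $\Lambda_\infty$ with a conformal field $A$, because the $L^2(\nu)$ seminorm is a norm on conformal fields. For $\gamma\in\Gamma_\infty$ the field $\gamma^*(V-A)-(V-A)$ is conformal and vanishes on $\Lambda_\infty$, so it is zero. Thus $V-A$ descends to the closed surface $\Omega/\Gamma_\infty$. But a non-zero harmonic Beltrami differential is not $\bar\partial$ of a vector field. \eproof

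\subsection{The lowest eigenfunction}

Assume $\delta\ge3/2$. Let $D=d(\partial_-C,\partial_+C)$, and let $x_s$, $0\le s\le D$, be a shortest geodesic from $\partial_-C$ to $\partial_+C$. Write $C_r$ for the $r$-neighborhood of $C$, and put $\rho(x)=d(x,M-C)$. Then $\rho(x_s)=\min(s,D-s)$.

Pleated surfaces homotopic to the marking, including $\partial_\pm C$, have bounded diameter, because their systole is at least $\e$. Every point of $C$ is at bounded distance from such a surface (\cite[Section 9.5]{Th}, \cite{Can}). Each of them lies in $C$ and separates the two ends, so it meets our geodesic. Hence $C$ lies in a bounded neighborhood of the geodesic, and the injectivity radius on $C$ is bounded above and below.

Let $t$ be the signed distance from $\partial_-C$, positive on the side containing $C$. It is proper and $1$-Lipschitz, and $t(x_s)=s$. For integers $0\le j\le n=\lfloor D\rfloor$, the slab $A_j=\{|t-j|\le1\}$ lies in $C_1$ and contains the unit ball about $x_j$. We can therefore choose balls $B_j$ about $x_j$, all of one bounded radius, such that
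$$A_j\subset B_j,\qquad C_2\subset\textstyle\bigcup_jB_j,\qquad C_2-C\subset B_0\cup B_n .$$
These balls have bounded overlap, and consecutive ones meet in a set of volume $\asymp1$. On $B_j$ we have $\varphi\asymp\varphi_j$, where $\varphi_j=\varphi(x_j)$. Let $\bar f_i$ be the mean of $f$ over $B_i$. The Poincar\'e inequality on balls \cite{Bus} gives
\begin{equation}\label{chain}
\|f-\bar f_i\|_{L^2(B_j)}\lesssim\sum_{l=\min(i,j)}^{\max(i,j)}\|\nabla f\|_{L^2(B_l)} .
\end{equation}

Outside $C_1$, (\ref{funnel}) gives $\operatorname{div}(\varphi\nabla\varphi)=|\nabla\varphi|^2-\lambda\varphi^2\ge\varphi^2/2$. Integration by parts then gives $\int f^2\varphi^2\le64\int|\nabla f|^2\varphi^2$ for $f$ vanishing on $C_1$. With a cutoff, we obtain
\begin{equation}\label{hardy}
\int_{M-C}f^2\varphi^2\lesssim\int_M|\nabla f|^2\varphi^2+\int_{B_0\cup B_n}f^2\varphi^2
\end{equation}
whenever $f$ and $\nabla f$ are in $L^2(\varphi^2dx)$.

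\begin{lemma}\label{ground}
If $h(X)$ is close enough to $2$, then for some bounded $K$:
\begin{enumerate}
\item $\varphi(y)\lesssim e^{K\sqrt{d(x,y)}}\varphi(x)$ for $x,y\in C$;
\item $\sum_j\varphi_j^{-2}\lesssim D^3$;
\item $\varphi_0\asymp\varphi_n\asymp D^{-3/2}$ and $2-\delta\asymp D^{-2}$.
\end{enumerate}
\end{lemma}

\pf Write $[f]$ for the truncation of $f$ to the interval $[0,1]$. Take $\chi=[2-d(\cdot,C)]$ in the identity $\int\nabla\varphi\cdot\nabla\chi=\lambda\int\varphi\chi$. By (\ref{funnel}),
\begin{equation}\label{flux}
\varphi_0+\varphi_n\lesssim\lambda\int_{C_2}\varphi .
\end{equation}
If $D\le10$, the integral is $\lesssim\varphi_0$, so $\lambda\gtrsim1$. We may therefore assume $D>10$. The test function $\max(0,\min(t,D-t))$ shows that $\lambda\lesssim D^{-2}$. As $C_2$ has volume $\lesssim D$, (\ref{flux}) gives
\begin{equation}\label{top}
\varphi_0+\varphi_n\lesssim\lambda D^{1/2}\lesssim D^{-3/2}.
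\end{equation}

Since $\varphi$ is superharmonic, $\int\chi^2|\nabla\log\varphi|^2\le4\int|\nabla\chi|^2$ for compactly supported $\chi$. Take $\chi=[r+1-d(\cdot,C)]$, where $r$ is the radius of the balls. Its gradient is supported on a set of bounded volume, so
\begin{equation}\label{cacc}
\sum_j\|\nabla\log\varphi\|_{L^2(B_j)}^2\lesssim1 .
\end{equation}
Now (1) follows from (\ref{chain}), applied to $\log\varphi$, and the Cauchy-Schwarz inequality.

For (2), let $\varphi_k$ be the largest of the $\varphi_j$. Taking $f=1$ in (\ref{hardy}) shows that $\sum\varphi_j^2\asymp1$. Thus $\theta=\frac12\inf_{B_k}\varphi$ satisfies $\theta\gtrsim D^{-1/2}$. Call $j$ {\em low} if $\varphi\le\theta$ on $B_j$. The other indices contribute $\lesssim D^2$ to the sum in (2).

Let $j<k$ be low. Define $\zeta$ to be $0$ where $t\le j$, to be $1$ where $t\ge k$, and to be $[\varphi/\theta-1]$ in between. Then $\zeta$ is Lipschitz, equals $0$ on $A_j$, and equals $1$ on $A_k$. By (\ref{chain}), $1\lesssim D\int|\nabla\zeta|^2$. So
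$$\int\nabla\varphi\cdot\nabla\zeta=\theta\int|\nabla\zeta|^2\gtrsim D^{-3/2}.$$
Let $\chi_j=[t-j+1]$. The function $\chi_j-\zeta$ is non-negative and has compact support, so $\int\nabla\varphi\cdot\nabla(\chi_j-\zeta)\ge0$. Since $\nabla\chi_j$ is supported in $A_j$,
$$D^{-3/2}\lesssim\int\nabla\varphi\cdot\nabla\chi_j\lesssim\varphi_j\|\nabla\log\varphi\|_{L^2(B_j)} .$$
The same holds for low $j>k$, on reversing the direction of $t$. Divide by $\varphi_j$, square, and sum using (\ref{cacc}). This proves (2).

In particular $\varphi_0,\varphi_n\gtrsim D^{-3/2}$. So all terms of (\ref{top}) are comparable, which proves (3). \eproof

\subsection{The size of $G$}

\begin{theorem}[McMullen, {\cite[Theorem 2.15]{M96}}]\label{inflex}
Suppose the injectivity radius on the convex core $C$ of a hyperbolic $3$-manifold lies in $[R_0,R_1]$, with $R_0>0$. Let $V$ be a quasiconformal deformation field and $x\in C$. Then, in the ball model centered at a lift of $x$, there is a conformal field $A$ with
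$$\|V-A\|_\infty\le Ke^{-c\rho(x)}\|\bar\partial V\|_\infty,$$
where $K,c>0$ depend only on $R_0$ and $R_1$.
\end{theorem}

\begin{theorem}\label{neartwo}
If $X\in QF_\e(S)$ and $h(X)$ is close enough to $2$, then
$$\|v\|_G^2\asymp D^{-3}|v|^2\asymp(2-h(X))^{3/2}|v|^2 .$$
\end{theorem}

\pf The second comparison is Lemma \ref{ground}(3). By the same lemma, the $1$-neighborhood of each of $\partial_\pm C$ has $\varphi^2dx$-measure $\asymp D^{-3}$. The lower bound for $\|v\|_G$ now follows from Theorem \ref{universal} and Lemma \ref{limits}(2).

For the upper bound, center the ball model at a point $x$ of the convex hull. Given $\xi\in\Lambda$ and $s<1$, let $y$ be the point at distance $\log(1/s)$ from $x$ towards $\xi$. On the disk $B(\xi,s)$ we have $P(y,\cdot)\gtrsim1/s$. So by Lemma \ref{ground}(1),
$$\nu_x(B(\xi,s))\lesssim s^\delta\varphi(y)/\varphi(x)\lesssim s .$$
Hence $|\xi-\eta|^{-1/5}$ and $\log|\xi-\eta|$ have bounded norm in $L^2(\nu_x\times\nu_x)$.

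Subtract from $V$ the conformal field of Theorem \ref{inflex}. Take the geometric mean of that theorem and (\ref{holder}), with weights $1/9$ and $8/9$. After decreasing $c$, this gives $|w^V|\lesssim e^{-c\rho(x)}|v|\,|\xi-\eta|^{-1/5}$. So for any value of $\kappa$,
\begin{equation}\label{N}
N(x)\lesssim e^{-c\rho(x)}|v|+|\kappa| .
\end{equation}
By (\ref{funnel}) this also holds outside the core, where $\rho=0$.

Parts (1) and (3) of Lemma \ref{ground}, together with (\ref{hardy}), give
\begin{equation}\label{mass}
\sum_je^{-c\rho(x_j)}\varphi_j^2\lesssim D^{-3},\qquad\int_{M-C}\varphi^2\lesssim D^{-3}.
\end{equation}
Apply the first part of Theorem \ref{formula} with $\kappa=0$. By (\ref{QN}), (\ref{N}) and (\ref{mass}), we get $|h'(v)|\lesssim D^{-3}|v|$. Returning to $\kappa=h'(v)$, we have
$$N\lesssim(e^{-c\rho}+D^{-3})|v|,\qquad\mbox{and hence}\qquad\int_MQ\varphi^2\lesssim D^{-3}|v|^2 .$$

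It remains to bound $E=\int_M|\nabla\psi|^2\varphi^2=-\int_Mq\psi\varphi^2$. Normalize $\psi$ to have mean zero on $B_0$. By (\ref{chain}) and Lemma \ref{ground}(2), for every $j$,
$$\|\psi\|_{L^2(B_j)}\lesssim\Big(\sum_l\varphi_l^{-2}\Big)^{1/2}\Big(\sum_l\varphi_l^2\|\nabla\psi\|^2_{L^2(B_l)}\Big)^{1/2}\lesssim D^{3/2}E^{1/2}.$$
Then (\ref{hardy}) gives $\int_{M-C}\psi^2\varphi^2\lesssim E$. Using $|q|\le4N$ on each $B_j$ and on $M-C$,
\begin{align*}
E&\lesssim|v|\,D^{3/2}E^{1/2}\sum_j\big(e^{-c\rho(x_j)}+D^{-3}\big)\varphi_j^2+|v|\,E^{1/2}\Big(\int_{M-C}\varphi^2\Big)^{1/2}\\
&\lesssim D^{-3/2}|v|\,E^{1/2}.
\end{align*}
So $E\lesssim D^{-3}|v|^2$, and Theorem \ref{formula} gives the upper bound. \eproof

\noindent{\bf Proof of Main Theorem:}
We have $|v|^2=2|v^s|^2+2|v^b|^2$. So Theorem \ref{neartwo} gives the result when $h\ge h_1$, for some $h_1\in[3/2,2)$. Both forms in the statement are continuous and invariant under the mapping class group. By Lemma \ref{limits}(1), it is then enough to compare them near each point of $QF(S)$. Near a fuchsian point this is Theorem \ref{nearone}. At any other point both forms are positive definite, by Theorem \ref{universal}. \eproof

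\section{Short geodesics}\label{short}

We finish by showing that neither inequality of the Main Theorem is uniform in $\e$. Let $z=x+iy\mapsto X(z)$ be a holomorphic curve in $QF(S)$. The function $L_{\mu_X}=(hL_{\mu_X})\cdot(1/h)$ is harmonic along it. The first factor has value $h(X)$ and zero derivative at $X$. Taking the Laplacian at $X$ gives
\begin{equation}\label{laplace}
\|\partial_x\|_G^2+\|\partial_y\|_G^2=-h^2\,\Delta_z(1/h).
\end{equation}
We apply this to families on which $h$ converges to a maximum of two functions.

Let a simple closed curve $\gamma_0$ separate $S$ into pieces $S_1$ and $S_2$ of positive genus. Choose a pants decomposition containing $\gamma_0$ and non-peripheral curves $\gamma_i\subset S_i$. Give $\gamma_0$ length $1/n$ and fix the other Fenchel-Nielsen coordinates. Let $X_n(z)$, $z=(z_1,z_2)$, be the result of complex twists by $z_i$ along $\gamma_i$. The curves $\gamma_1,\gamma_2$ have collars of definite width. So there is $\theta>0$, independent of $n$, such that $X_n$ maps the domain ${\cal Z}=\{|\operatorname{Im}z_i|<\theta\}$ holomorphically into $QF(S)$ \cite{EMM}.

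The Teichm\"uller metric is the Kobayashi metric, by Royden's theorem. Hence $X_n(z)$ and $X_n(z')$ are $K$-quasiconformally conjugate, with $\log K$ at most a fixed multiple of the Kobayashi distance from $z$ to $z'$. For the same reason, the coordinate vectors have locally bounded Weil-Petersson norm, uniformly in $n$.

\begin{lemma}\label{max}
Along a subsequence, $h(X_n(z))\to\max(h_1(z_1),h_2(z_2))$ locally uniformly. Each $h_i\ge1$ is continuous, non-constant, and equal to $1$ on the real axis.
\end{lemma}

\pf Let $h_{i,n}(z_i)$ be the larger of $1$ and the dimension of the limit set of the subgroup $\pi_1(S_i)$. It equals $1$ for real $z_i$. Since $K$-quasiconformal maps are $1/K$-H\"older, these functions are locally equicontinuous, and we pass to limits $h_i$. For small non-real $z_i$, the subgroups converge algebraically to a bent punctured surface group. Its limit set is a Jordan curve and is not a circle. So $h_i(z_i)>1$ by the theorems of Bishop and Jones.

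Clearly $h(X_n(z))\ge\max_ih_{i,n}(z_i)$. For the converse, note that the width of the collar of $\gamma_0$ tends to infinity. So the fuchsian manifold $S\times\Real$ of $X_n(0)$ carries functions with $\chi_1^2+\chi_2^2=1$ and $\sup|\nabla\chi_i|\to0$, where $\chi_i$ is supported over the union of $S_i$ and the collar. Quasiconformal conjugacies extend to bi-Lipschitz maps, with constant depending only on $K$ \cite[Appendix B]{M96}. So the manifold of $X_n(z)$ carries such functions too, locally uniformly in $z$. For compactly supported $f$,
$$\sum_i\int|\nabla(\chi_if)|^2=\int|\nabla f|^2+o(1)\int f^2 .$$
The function $\chi_if$ lifts to the cover with group $\pi_1(S_i)$, whose spectrum starts at $h_{i,n}(2-h_{i,n})$ \cite{S87}. Hence $h(2-h)\ge\min_ih_{i,n}(2-h_{i,n})-o(1)$, as required. \eproof

\noindent{\bf Proof of Theorem \ref{thin}:}
Suppose $\|v\|_G/|v|$ were bounded. By (\ref{laplace}), the functions $\Delta_{z_2}(1/h(X_n(z)))$ would be locally uniformly bounded. By elliptic regularity, $\max(h_1(z_1),h_2(\cdot))$ would then be $C^1$ for every $z_1$. Taking $z_1=0$ shows that $h_2$ is $C^1$. As $h_2$ is non-constant and takes the value $1$, there is a point $z_2$ with $\nabla h_2(z_2)\ne0$ and $h_2(z_2)<\sup h_1$. Choose $z_1$ with $h_1(z_1)=h_2(z_2)$. The maximum is not differentiable at $z_2$, a contradiction.

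For the second statement, fix $z_1$ with $1<h_1(z_1)<2$, and fix a large $T$. Near the real segment $[0,T]$ we have $h_2<h_1(z_1)$, so $h(X_n(z_1,\cdot))$ converges there to the constant $h_1(z_1)$. Integrate (\ref{laplace}) against a bump function. We find that $\iint\|\partial_x\|_G^2\,dx\,dy\to0$ on some rectangle $[0,T]\times[-\theta',\theta']$, with $0<\theta'\le\theta/2$. So there are horizontal segments crossing the rectangle whose $G$-lengths tend to zero.

It remains to bound their Weil-Petersson lengths from below. Fix a simple closed curve $\gamma\subset S_2$ crossing $\gamma_2$ essentially. On the fuchsian surface $X_n(\operatorname{Re}z)$, its length is at most some $\ell$, independent of $n$, when $\operatorname{Re}z_2=0$. It is at least $T-\ell$ when $\operatorname{Re}z_2=T$. The surface $X_n(z)_+$ is $K$-quasiconformal to $X_n(\operatorname{Re}z)$, with $K$ independent of $n$ and $T$. For large $T$, the length of $\gamma$ on $X_n(z)_+$ therefore passes from at most $K\ell$ to at least $K\ell+1$ along each segment. The Weil-Petersson gradient of a geodesic length function is bounded in terms of the length \cite{W08}. So the segments have Weil-Petersson length bounded below, and suitable unit tangent vectors to them are the required $v_n$. \eproof

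\end{document}
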